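\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\BSL}{\mathbf{BSL}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\hq}{/\!\!/}

\title{Double Steinberg coinvariants via cycles and shuffles}
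\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdelnaim, Chan, Kupers, Sroka, and Scalamandre proved that for every field $F$ the $\SL_2(F)$-coinvariants of $\St_2(F)\otimes\St_2(F)$ form the Grothendieck--Witt group of $F$. We give a one-page proof: deleting the diagonal of a matrix identifies this module with the $1$-cycles in the complex of distinct points on the projective line, and taking coinvariants then yields Witt's presentation. We also give short proofs of their theorems on higher rank and on $E_2$-homology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a field $F$. The \emph{Steinberg module} $\St_n(F)$ is the top reduced homology of the Tits building of $F^n$, and its tensor square
\[\St^2_n(F)\coloneqq\St_n(F)\otimes\St_n(F)\]
is the \emph{double Steinberg module}. Galatius, Kupers, and Randal-Williams showed that its $\GL_n(F)$-coinvariants are infinite cyclic, and that for infinite $F$ it governs the $E_2$-homology of the general linear groups \cite{GKRW25}. Abdelnaim, Chan, Kupers, Sroka, and Scalamandre \cite{ACKSS} then studied the groups
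\[\A_n\coloneqq\St^2_n(F)_{\SL_n(F)},\]
which do depend on $F$.

\medskip

In this paper we give simpler proofs of the four theorems of \cite{ACKSS}, keeping their lettering and using no result of that paper. The main one identifies $\A_2$ with the \emph{Grothendieck--Witt group} $\GW(F)$ of nondegenerate symmetric bilinear forms. The only fact about $\GW(F)$ that its proof needs is Witt's presentation, valid in every characteristic \cite[Theorem 4.7]{EKM}: $\GW(F)$ is the free abelian group on the square classes $\gen{a}\in F^\times/(F^\times)^2$ modulo the relations
\begin{equation}\label{eq:witt}
\gen{a}+\gen{b}=\gen{a+b}+\gen{ab(a+b)}\qquad\text{for }a,b,a+b\in F^\times.
\end{equation}

\begin{atheorem}\label{thm:A}
For every field $F$ we have $\A_2\cong\GW(F)$.
\end{atheorem}

The proof in \cite{ACKSS}, the only earlier one we know of, constructs maps in both directions. It uses the Lee--Szczarba resolution, Barge's cocycle, the $\GL_2(F)$-coinvariants, a description of $\GW(F)$ as a pullback, and a generation theorem for $\A_2$. We replace these by one observation. An element of $\St^2_2(F)$ is a matrix indexed by $\mathbb{P}^1(F)$ whose rows and columns sum to zero, and deleting its diagonal turns it into a $1$-cycle on $\mathbb{P}^1(F)$. Cycles are generated by triangles, with relations coming from tetrahedra. Modulo $\SL_2(F)$, a triangle is a square class and a tetrahedron is a relation \eqref{eq:witt}.

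\begin{remark*}
Both halves of this argument have precedents; our contribution is to join them. The description of $\St_2^2(F)$ by cycles is an explicit form of the rank two case of the Koszul duality of Miller--Patzt--Wilson \cite{MPW}. That four points on a projective line give Witt's relation goes back to Nekov\'a\v{r} and Barge \cite{Nekovar,Barge}. The closest earlier statement is due to Dymara and Januszkiewicz \cite[Theorem 7.1, Remark 7.4]{DJ}, who obtain our Lemma \ref{lem:orbits} in their work on characteristic classes; see also \cite{Hutchinson}. We prove both halves from scratch.
\end{remark*}

In higher rank there are two results. For the second, recall that direct sum induces products $\A_k\otimes\A_l\to\A_{k+l}$. The \emph{indecomposables} $Q_n$ are the quotient of $\A_n$ by all products with $k,l\geq1$; by convention $Q_0=\A_0=\Z$. We write $\mathrm{I}(F)\subset\GW(F)$ for the subgroup of elements of rank zero.

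\begin{atheorem}\label{thm:B}
Let $n\geq1$.
\begin{enumerate}[(i)]
\item There is a surjection of $\Z[F^\times]$-modules $\Z[F^\times/(F^\times)^n]\to\A_n$.
\item If $-1$ is an $n$th power in $F$, then $\A_n$ is the direct sum of $\Z$ and a group killed by $n$.
\end{enumerate}
\end{atheorem}

\begin{atheorem}\label{thm:C}
The group $Q_n\otimes\Q$ is isomorphic to $\Q$ for $n=0,1$, is isomorphic to $\mathrm{I}(F)\otimes\Q$ for $n=2$, and vanishes for $n\geq3$.
\end{atheorem}

In \cite{ACKSS} these rest on a product formula obtained from a long recursion on matrices. We instead use the Steinberg polylogarithms of Charlton--Radchenko--Rudenko \cite{CRR} as generators. These multiply by shuffling, so the product formula amounts to recording the sign of each shuffle.

The last theorem concerns an $E_\infty$-algebra $\BSL(F)$ whose rank $n$ part is the chain complex of $B\SL_n(F)$. We recall its definition in Section \ref{sec:D}.

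\begin{atheorem}\label{thm:D}
For $F$ infinite and $n\geq1$ there are isomorphisms
\[H^{E_2}_{n,d}(\BSL(F))\cong H_{d-(2n-2)}(\SL_n(F);\St^2_n(F)).\]
Thus these groups vanish for $d<2n-2$ and equal $\A_n$ for $d=2n-2$.
\end{atheorem}

Here we follow the strategy of \cite{GKRW25}, as \cite{ACKSS} does, and quote the same general description of $E_2$-homology by a bar construction. We give a direct proof of the one step that is specific to special linear groups. This also repairs that step of \cite{ACKSS}; see Remark \ref{rem:repair}.

\section{Theorem A: deleting the diagonal}\label{sec:A}

This section contains the whole proof of Theorem \ref{thm:A}. From now on we drop $F$ from the notation for $\St_n$, $\SL_n$, and $\GL_n$.

For a set $P$ and $k\geq-1$, let $C_k(P)$ be the free abelian group on the tuples $(x_0,\dots,x_k)$ of distinct elements of $P$, with differential
\[\partial(x_0,\dots,x_k)=\sum_{i=0}^k(-1)^i(x_0,\dots,\widehat{x_i},\dots,x_k).\]
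We write $C_k$ for $C_k(\mathbb{P}^1(F))$ and $Z_1\subset C_1$ for the cycles. The Tits building of $F^2$ is the discrete set $\mathbb{P}^1(F)$, so $\St_2=\ker(C_0\to\Z)$.

\begin{lemma}\label{lem:diagonal}
The following map is a $\GL_2$-equivariant isomorphism:
\[\delta\colon\St_2^2\longrightarrow Z_1,\qquad\sum_{x,y}m_{xy}\,x\otimes y\longmapsto-\sum_{x\neq y}m_{xy}\,(x,y).\]
\end{lemma}

\begin{proof}
The subgroup $\St^2_2\subset C_0\otimes C_0$ consists of the finitely supported integer matrices $(m_{xy})$ whose rows and columns all sum to zero. A chain $\sum_{x\neq y}m_{xy}(x,y)$ is a cycle if and only if
\[\sum_{y\neq x}m_{xy}=\sum_{y\neq x}m_{yx}\qquad\text{for every }x.\]
This holds if and only if there is a value of $m_{xx}$, necessarily unique, for which row $x$ and column $x$ both sum to zero. Equivariance is clear.
\end{proof}

The next lemma is a theorem of Farmer \cite{Farmer}. For completeness we include a standard proof, cf.\ \cite{Kerz,Gan}.

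\begin{lemma}\label{lem:exact}
The complex $C_\bullet(P)$ is exact in degrees $k\leq|P|-2$.
\end{lemma}

\begin{proof}
A cycle $c$ that does not involve some $p\in P$ is the boundary of the chain $(p,c)$ obtained by prepending $p$. This settles infinite $P$. For finite $P$ we induct on $|P|$, the empty case being vacuous. Fix $p$ and filter $C_\bullet(P)/C_\bullet(P\setminus\{p\})$ by the position of $p$. On the graded piece where $p$ is the $i$th entry, the differential only deletes entries after $p$. So this piece is a sum of complexes $C_\bullet(P')$ with $|P'|=|P|-i$, shifted up by $i$, and is exact in degrees $\leq|P|-2$. In these degrees every cycle of $C_\bullet(P)$ is therefore homologous to one not involving $p$.
\end{proof}

\begin{lemma}\label{lem:orbits}
There is an isomorphism $(C_2/\partial C_3)_{\SL_2}\cong\GW(F)$.
\end{lemma}

\begin{proof}
A triple of distinct lines can be written as $(x,y,z)=(Fv,Fu,F(u+v))$ for a basis $(u,v)$ that is unique up to a common scalar. Hence the square class of $\det(u,v)$ gives a bijection from the $\SL_2$-orbits of triples to $F^\times/(F^\times)^2$, and $(C_2)_{\SL_2}=\Z[F^\times/(F^\times)^2]$. This square class equals
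\[\gen{\det(x,y)\det(y,z)\det(x,z)},\]
computed with any one spanning vector for each line: each vector occurs twice, and the choice $v,u,u+v$ gives $\det(u,v)^3$.

Represent $t\in F\subset\mathbb{P}^1(F)$ by the vector $(1,t)$ and $\infty$ by $(0,1)$, so that $\det(s,t)=t-s$ and $\det(t,\infty)=1$. As $\SL_2$ is transitive on pairs of distinct points, the orbits of quadruples are represented by the $(0,a,a+b,\infty)$ with $a,b,a+b\in F^\times$. The boundary of such a quadruple has class
\[\gen{b}-\gen{a+b}+\gen{a}-\gen{ab(a+b)}.\]
These are exactly the relations \eqref{eq:witt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $F\neq\mathbb{F}_2$ then $\mathbb{P}^1(F)$ has at least four points, so $\partial\colon C_2/\partial C_3\to Z_1$ is an isomorphism by Lemma \ref{lem:exact}. Lemmas \ref{lem:diagonal} and \ref{lem:orbits} then give
\[\GW(F)\cong(C_2/\partial C_3)_{\SL_2}\cong(Z_1)_{\SL_2}\cong\A_2.\]
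If $F=\mathbb{F}_2$ there are three points, so we still obtain a surjection $\Z=\GW(F)\to(Z_1)_{\SL_2}$. It is injective because the sum of the coefficients is an invariant homomorphism $Z_1\to\Z$ that takes $\partial(x,y,z)$ to $1$.
\end{proof}

\begin{remark}\label{rem:explicit}
For a basis $(u,v)$, let $[u,v]=(Fu)-(Fv)\in\St_2$. Since $\delta((y-x)\otimes(y-z))=\partial(x,y,z)$, the isomorphism takes $\gen{\det(u,v)}$ to the class of $[u,v]\otimes[u,u+v]$.
\end{remark}

\section{Generators and products}\label{sec:generators}

In this section we show that each $\A_n$ is a cyclic $\Z[F^\times]$-module and multiply the generators. We work in $\St^2(V)=\St(V)\otimes\St(V)$ for an $n$-dimensional vector space $V$, with $\St(0)=\Z$, and pass to coinvariants only at the end.

Each basis of $V$ has an \emph{apartment class} $[v_1,\dots,v_n]\in\St(V)$. We use three standard facts:
\begin{enumerate}[(a)]
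\item Apartment classes are alternating, are unchanged by rescaling a vector, and satisfy $[\dots,s,t]=[\dots,s,s+t]-[\dots,t,s+t]$; see \cite[Section 2.1]{GKRW25}.
\item Concatenation of bases defines a product $\St(V)\otimes\St(W)\to\St(V\oplus W)$ \cite{MNP}. Applying it in both factors gives the product on $\St^2$.
\item (Solomon--Tits) For any complete flag $V_1\subset\dots\subset V_n=V$, the classes $[v_1,\dots,v_n]$ with $v_i\in V_i$ span $\St(V)$; see \cite[Section IV.5]{BrownBuildings}.
\end{enumerate}
By (a), a tensor of two apartment classes is unchanged when the same permutation is applied to both bases.

\subsection{Spanning $\St^2(V)$}

Up to reversing the order of the arguments, the following elements are the Steinberg polylogarithms of \cite{CRR}. The two propositions below appear there with rational coefficients; we give direct proofs over $\Z$.

\begin{definition}
For a basis $v=(v_1,\dots,v_n)$ of $V$, let
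\[L(v)\coloneqq[v_1,v_2,\dots,v_n]\otimes[v_1,v_1+v_2,\dots,v_1+\dots+v_n]\in\St^2(V),\]
with $L(\varnothing)=1$. For a hyperplane $H\subset V$ and $u,s\in V\setminus H$, we write $z\mapsto z*(u,s)$ for the map $\St^2(H)\to\St^2(V)$ that takes $[A]\otimes[B]$ to $[A,u]\otimes[B,s]$.
\end{definition}

With this notation we have
\begin{equation}\label{eq:recursion}
L(v_1,\dots,v_n)=L(v_1,\dots,v_{n-1})*(v_n,\,v_1+\dots+v_n).
\end{equation}

\begin{proposition}\label{prop:shuffle}
If $v=(v_1,\dots,v_k)$ and $w=(w_1,\dots,w_l)$ together form a basis of $V$, then $L(v)L(w)=\sum_uL(u)$, where $u$ runs over the shuffles of $v$ and $w$.
\end{proposition}

\begin{proof}
We induct on $k+l$ and may assume $k,l\geq1$. Let $s=\sum v_i$ and $t=\sum w_j$, let $v'$ and $w'$ be obtained by dropping the last vectors, and write $L(v')L(w')=[A]\otimes[B]$. By (a),
\begin{align*}
L(v)L(w)&=[A,v_k,w_l]\otimes[B,s,t]\\
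&=[A,v_k,w_l]\otimes[B,s,s+t]+[A,w_l,v_k]\otimes[B,t,s+t]\\
&=\big(L(v)L(w')\big)*(w_l,s+t)+\big(L(v')L(w)\big)*(v_k,s+t).
\end{align*}
By induction and \eqref{eq:recursion}, the two terms are the sums over the shuffles ending in $w_l$ and in $v_k$.
\end{proof}

\begin{proposition}\label{prop:span}
The elements $L(v)$ span $\St^2(V)$.
\end{proposition}

\begin{proof}
We claim that for any nonzero $s\in V$, the group $\St^2(V)$ is spanned by products
\[x\cdot L(v_1,\dots,v_k)\qquad\text{with }k\geq1\text{ and }v_1+\dots+v_k=s,\]
where $x\in\St^2(W)$ for some complement $W$ to the span of the $v_i$. As $\dim W<\dim V$, the proposition follows from this claim by induction and Proposition \ref{prop:shuffle}.

We also prove the claim by induction on $\dim V$. By (c) for a flag starting at $Fs$, the second factor of $\St^2(V)$ is spanned by classes $[B,s]$. Fix one, and let $H$ be the hyperplane spanned by $B$. By (c) for a flag through $H$, the first factor is spanned by classes $[A,u]$ with $A$ a basis of $H$, and we may rescale $u$ so that $s-u\in H$. It thus suffices to treat $z*(u,s)$ for $z\in\St^2(H)$. If $u=s$, this is $z\cdot L(s)$. Otherwise, the claim for $s-u\in H$ lets us assume $z=x\cdot L(v_1,\dots,v_k)$ with $\sum v_i=s-u$, and then $z*(u,s)=x\cdot L(v_1,\dots,v_k,u)$ by \eqref{eq:recursion}.
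\end{proof}

\subsection{Passing to coinvariants}

For $n\geq1$, the basis element $\gen{a}$ of $\Z[F^\times]$ acts on $\A_n$ through any matrix of determinant $a$. The product $\A_k\otimes\A_l\to\A_{k+l}$ is $\Z[F^\times]$-bilinear for $k,l\geq1$, since determinants multiply under block sum. Let $\gamma_n\in\A_n$ be the class of $L(e_1,\dots,e_n)$, and let $\tau=\gen{-1}$. Recall that the \emph{Gaussian binomial coefficient} $\binom{k+l}{k}_q$ is the polynomial $\sum_\sigma q^{\mathrm{inv}(\sigma)}$, where $\sigma$ runs over the $(k,l)$-shuffles and $\mathrm{inv}$ counts inversions.

\begin{theorem}\label{thm:product}
For $n\geq1$, the $\Z[F^\times]$-module $\A_n$ is generated by $\gamma_n$. For $k,l\geq1$ we have
\[\gamma_k\gamma_l=\binom{k+l}{k}_{\!\tau}\,\gamma_{k+l}.\]
\end{theorem}

\begin{proof}
If $g$ is the matrix with columns $v_1,\dots,v_n$, then $L(v)=g\cdot L(e_1,\dots,e_n)$ has class $\gen{\det g}\gamma_n$. So the first statement follows from Proposition \ref{prop:span}. The second follows from Proposition \ref{prop:shuffle}, because a shuffle $\sigma$ of the standard basis has determinant $(-1)^{\mathrm{inv}(\sigma)}$.
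\end{proof}

\begin{remark}
The coefficients of $1$ and $\tau$ in $\binom{n}{k}_\tau$ count the even and the odd shuffles. They are the numbers $P(n,k)$ and $Q(n,k)$ of \cite[Section 2.3]{ACKSS}, which explains why Losanitsch's triangle occurs there.
\end{remark}

\section{Theorems B and C: two binomial coefficients}

Of the products in Theorem \ref{thm:product}, we only need $\gamma_1\gamma_{n-1}$ and $\gamma_2\gamma_{n-2}$.

\subsection{Proof of Theorem \ref{thm:B}}

The scalar matrix $a\cdot\mathrm{id}_n$ acts trivially on the Tits building and has determinant $a^n$. Hence $\gen{a^n}\gamma_n=\gamma_n$, and (i) follows from Theorem \ref{thm:product}.

For (ii) we may assume $n\geq2$, as $\A_1=\Z$ with trivial action. If $-1$ is an $n$th power then $\tau\gamma_n=\gamma_n$, so $n\gamma_n=\gamma_1\gamma_{n-1}$. This element is fixed by $F^\times$ because $\gamma_1$ is. So $n$ kills the subgroup $T$ spanned by the $(\gen{a}-1)\gamma_n$, and $\A_n=\Z\gamma_n+T$. It remains to see that $\A_n$ is not a torsion group, for then $\gamma_n$ has infinite order and the sum is direct. As in \cite{GKRW25}, declaring the chambers of the building orthonormal gives an invariant positive definite form on $\St_n\neq0$, and hence a nonzero homomorphism $\A_n\to\Z$. \qed

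\subsection{Proof of Theorem \ref{thm:C}}

Let $n\geq3$. The polynomial
\[\binom{n}{2}_{\!q}=\frac{(q^n-1)(q^{n-1}-1)}{(q^2-1)(q-1)}\]
takes the nonzero values $\binom n2$ at $q=1$ and $\lfloor n/2\rfloor$ at $q=-1$, so it is a unit in $\Q[q]/(q^2-1)$. Since $\tau^2=1$, the product $\gamma_2\gamma_{n-2}$ generates $\A_n\otimes\Q$ over $\Q[F^\times]$, and $Q_n\otimes\Q=0$.

We have $Q_0=Q_1=\Z$ for degree reasons. Finally, $Q_2$ is the quotient of $\A_2$ by the multiples of $\gamma_1^2=(1+\tau)\gamma_2$. By Remark \ref{rem:explicit} this element corresponds to $h=\gen{1}+\gen{-1}$, so $Q_2$ is the Witt group $\GW(F)/\Z h$. As $h$ has nonzero rank, $Q_2\otimes\Q\cong\mathrm{I}(F)\otimes\Q$. \qed

\section{Theorem D: stabilizers of pairs of flags}\label{sec:D}

In this section $F$ is infinite, $n\geq1$, $V=F^n$, and homology has integer coefficients unless indicated otherwise. We first recall the setting of \cite[Section 5]{ACKSS}, and then reduce Theorem \ref{thm:D} to a comparison of stabilizers.

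Let $\mathrm{Vect}_F$ be the groupoid of finite-dimensional vector spaces under direct sum. Let $\mathrm{grDet}_F$ be the groupoid of graded lines: its objects are the integers $m\geq0$ under addition, each has automorphism group $F^\times$, and the symmetry is given by the Koszul sign. Dimension and determinant define a symmetric monoidal functor $\mathrm{grdet}\colon\mathrm{Vect}_F\to\mathrm{grDet}_F$. The functor $\underline{*}_{>0}$ from $\mathrm{Vect}_F$ to spaces, which is empty at $0$ and a point elsewhere, is a nonunital $E_\infty$-algebra for Day convolution. One obtains $\BSL(F)$ from it by taking integral chains and left Kan extending along $\mathrm{grdet}$. The group $H^{E_2}_{n,d}$ is the $d$th homology of the derived $E_2$-indecomposables $\mathrm{cot}_{E_2}$ at the object $n$.

We need two buildings. The pointed simplicial set $D(V)$ has as non-basepoint $p$-simplices the flags $0=V_0\subseteq\dots\subseteq V_p=V$. A face map omits a term, and gives the basepoint if the result no longer runs from $0$ to $V$. The pointed bisimplicial set $\widetilde{D}^2(V)$ has as non-basepoint $(p,q)$-simplices the decompositions
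\[V=\bigoplus_{1\leq i\leq p,\ 1\leq j\leq q}V_{ij},\]
with zero summands allowed. Inner faces add adjacent rows or columns. Outer faces remove an outer row or column if it is zero, and give the basepoint otherwise.

The one result on $E_2$-algebras that we quote is the $\GL(V)$-equivariant equivalence
\[S^2\wedge\mathrm{cot}_{E_2}(\underline{*}_{>0})(V)\simeq\widetilde{D}^2(V);\]
see \cite[Proposition 17.14]{GKRW23} and \cite[Definition 5.9, proof of Theorem 5.20]{GKRW25}. It expresses indecomposables as a two-fold bar construction and does not involve special linear groups. Chains and Kan extension are symmetric monoidal left adjoints, so they commute with $\mathrm{cot}_{E_2}$. Since $\det\colon\GL_n\to F^\times$ is onto with kernel $\SL_n$, the Kan extension at $n$ is given by $\SL_n$-homotopy orbits. Writing $\hq$ for pointed homotopy orbits, we get
\begin{equation}\label{eq:bar}
H^{E_2}_{n,d}(\BSL(F))\cong\widetilde{H}_{d+2}\big(\widetilde{D}^2(V)\hq\SL_n\big).
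\end{equation}

The next lemma is a ``center kills'' argument in the style of Nesterenko--Suslin \cite{NS}. The alternating sum in its proof is Schlichting's device \cite[Section 2]{Schlichting}; see also \cite{SchlichtingSp}.

\begin{lemma}\label{lem:center}
Let a group $G$ act linearly on an $F$-vector space $N$. Suppose that for every $a\in F^\times$ some central element $z(a)\in G$ acts as the scalar $a^n$. Then $G\to N\rtimes G$ is a homology isomorphism.
\end{lemma}

\begin{proof}
By the Lyndon--Hochschild--Serre spectral sequence, it suffices to prove $H_*(G;H_j(N))=0$ for $j\geq1$. Fix $m>nj$. As $F$ is infinite, we can choose $a_1,\dots,a_m\in F$ one at a time so that $a_J\coloneqq\sum_{i\in J}a_i$ is nonzero for every nonempty $J\subseteq\{1,\dots,m\}$. We claim that
\begin{equation}\label{eq:alternating}
\sum_{J\neq\varnothing}(-1)^{|J|}(a_J^n)_*=0\quad\text{on }H_j(N).
\end{equation}
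This implies the lemma. Indeed, $(a_J^n)_*$ is the action of the central element $z(a_J)$, so it induces the identity on $H_*(G;H_j(N))$ \cite[III.8.1]{BrownCohomology}. The sum therefore induces both $0$ and $-\mathrm{id}$.

To prove \eqref{eq:alternating}, let $X=\{1,\dots,m\}^n$ and let $\pi_J\colon N^X\to N^X$ set the coordinates outside $J^n$ to zero. The homology of a product of pointed spaces splits naturally, giving
\[H_j(N^X)=\bigoplus_{\varnothing\neq S\subseteq X}\widetilde{H}_j\big((BN)^{\wedge S}\big).\]
On the summand $S$, the map $\pi_J$ acts as the identity if $S\subseteq J^n$ and as zero otherwise. Since $BN$ is connected, this summand vanishes unless $|S|\leq j$. In that case some index $i\leq m$ occurs in no tuple of $S$, so $\pi_J$ and $\pi_{J\cup\{i\}}$ act on it in the same way. Hence $\sum_J(-1)^{|J|}(\pi_J)_*=0$, where $J=\varnothing$ contributes zero. Now precompose with the diagonal $N\to N^X$ and postcompose with the map $(y_\iota)\mapsto\sum_{\iota\in X}a_{\iota_1}\cdots a_{\iota_n}y_\iota$. This turns $\pi_J$ into multiplication by $a_J^n$, proving \eqref{eq:alternating}.
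\end{proof}

We deduce the analogue of \cite[Proposition 5.13]{GKRW25} for special linear groups.

\begin{lemma}\label{lem:stabilizer}
Let $V=\bigoplus_{x\in Y}V_x$ for a finite poset $(Y,\leq)$. Let $G_\leq$ be the group of $g\in\SL(V)$ with $gV_y\subseteq\bigoplus_{x\leq y}V_x$ for all $y$, and let $G_=$ be the subgroup preserving every $V_y$. Then $G_=\to G_\leq$ is a homology isomorphism.
\end{lemma}

\begin{proof}
We induct on the number of strict relations in $Y$. If there are any, choose a minimal $x$ lying below some other element, and let $\preceq$ be the order obtained by deleting all relations $x<y$. Block matrices for $V=V_x\oplus V'$, where $V'=\bigoplus_{y\neq x}V_y$, show that
\[G_\leq=N\rtimes G_\preceq\qquad\text{with }N=\bigoplus_{y>x}\Hom(V_y,V_x).\]
Let $z(a)$ act as $a^{\dim V'}$ on $V_x$ and as $a^{-\dim V_x}$ on $V'$. It has determinant $1$, is central in $G_\preceq$, and acts on $N$ as $a^n$. So $G_\preceq\to G_\leq$ is a homology isomorphism by Lemma \ref{lem:center}.
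\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Sending a decomposition $(V_{ij})$ to the flags of partial sums of its rows and of its columns defines an equivariant map of pointed bisimplicial sets
\[\widetilde{D}^2(V)\longrightarrow D(V)\wedge D(V).\]
In each bidegree it is a bijection on $\SL_n$-orbits. It is onto because any two flags have a common adapted basis. It is injective on orbits because the two flags determine the numbers $\dim V_{ij}$, and $\SL_n$ is transitive on decompositions with given dimensions. On the stabilizers of non-basepoint simplices it induces the inclusion $G_=\to G_\leq$ for the product order on the pairs $(i,j)$. By Lemma \ref{lem:stabilizer}, the map on pointed homotopy orbits is a homology isomorphism in each bidegree, and hence after realization.

The reduced normalized chain complex of $D(V)$ is the augmented chain complex of the Tits building, shifted up by two. By the Solomon--Tits theorem its homology is the free abelian group $\St_n$, concentrated in degree $n$. So the reduced homology of $D(V)\wedge D(V)$ is $\St^2_n$, concentrated in degree $2n$, and \eqref{eq:bar} gives
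\[H^{E_2}_{n,d}(\BSL(F))\cong\widetilde{H}_{d+2}\big((D(V)\wedge D(V))\hq\SL_n\big)\cong H_{d+2-2n}(\SL_n;\St^2_n).\qedhere\]
\end{proof}

\begin{remark}\label{rem:repair}
Lemma \ref{lem:center} takes the place of \cite[Lemma 5.1]{ACKSS}, which asserts that $\SL_q\to\Hom(F^p,F^q)\rtimes\SL_q$ is a homology isomorphism for all $p,q\geq1$. That assertion fails for $q=1$, where the map is the inclusion of the trivial group into $F^p$. In Lemma \ref{lem:stabilizer} we keep both diagonal blocks, and this supplies the central elements $z(a)$.
\end{remark}

\end{document}
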